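\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Rp}{\mathcal{R}_p}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title{Optimal bounds on the Segal-Bargmann transform of $L^p$ functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hall gave necessary integrability conditions, and stronger sufficient ones, for an entire function to be the Segal-Bargmann transform of a function in a Gaussian $L^p$ space. This paper shows that for $p\neq2$ no condition on the size of the function, or of finitely many of its derivatives, can close the gap. It then identifies the optimal size conditions on each side of the gap. We also find the best constant in every comparison between the $L^p$ norm of a function and a mixed $L^r_xL^q_y$ norm of its transform, $0<q,r\le\infty$. On the line $r=(p-1)q$ the constant is one. The resulting bounds hold in infinite dimensions and strengthen those given by hypercontractivity.
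\end{abstract}

\maketitle

\section{Introduction}

Let $\rho_s(t)=(2\pi s)^{-d/2}e^{-t^2/2s}$ be the Gaussian density of variance $s$ on $\R^d$, where $t^2=t_1^2+\cdots+t_d^2$, and put $\rho=\rho_1$. Throughout, $1<p<\infty$, the conjugate exponent is $p'$, and $\|f\|_p$ is the norm in $L^p(\R^d,\rho)$. The \textbf{Segal-Bargmann transform} of $f\in L^p(\R^d,\rho)$ is the entire function
\begin{equation}\label{def}
Sf(z)=e^{-z^2/2}\int_{\R^d}e^{z\cdot t}f(t)\rho(t)\,dt,\qquad z\in\C^d.
\end{equation}
The map $S$ is injective, and $f\mapsto Sf(z)$ is continuous for each $z$. We write $\Rp$ for the image of $L^p(\R^d,\rho)$. By the theorem of Segal and Bargmann \cite{Ba}, $\mathcal R_2$ consists of the entire functions that are square-integrable for $d\mu=\pi^{-d}e^{-|z|^2}dz$.

Hall \cite{H} found that the right weight for general $p$ is
\[
w(x+iy)=e^{-y^2/2}e^{-x^2/2(p-1)}.
\]
For $0<q,r\le\infty$ let $L^r_xL^q_y$ be the mixed Lebesgue space in which the $y$-norm is taken first, and set
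\[
\|F\|_{q,r}=\frac{\|Fw\|_{L^r_xL^q_y}}{\|w\|_{L^r_xL^q_y}}.
\]
Hall proved that the condition $\|F\|_{q,r}<\infty$ is necessary for $F\in\Rp$ when $(q,r)=(\infty,\infty)$ and, if $p\le2$, when $(q,r)=(p',p')$. He proved that it is sufficient when $(q,r)$ is $(1,1)$ or $(1,p)$ and, if $p\ge2$, when it is $(p',p')$. Apart from the first, these estimates depend on the dimension. He also deduced dimension-independent bounds from hypercontractivity, at the price of the wrong Gaussian rate in $y$. He left open whether some integrability condition describes $\Rp$ exactly.

The aim of this paper is to bring each part of this picture to its optimal form. In Section 2.1 we give the best constants for all pairs $(q,r)$. In Section 2.2 we answer the open question in the negative: for $p\ne2$ there are $F_1,\dots,F_N\in\Rp$ and an entire $G\notin\Rp$ with
\[
|G|\le\max(|F_1|,\dots,|F_N|).
\]
We then determine how close a condition on $|F|$ can come to $\Rp$ from either side. For instance, if $p\ge2$, an entire function is dominated in this way precisely when its $\|\cdot\|_{2,p}$ norm is finite. In Section 2.3 we obtain bounds in both directions, for every $p$, that have the correct weight $w$ and are also independent of $d$.

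The sharp constants come from the sharp Hausdorff--Young and Young inequalities, together with a sharp comparison of any two of the norms $\|\cdot\|_{q,r}$ on entire functions. The results of Section 2.2 use series of coherent states placed so far apart that a single term dominates near each center. The modulus of such a series is nearly blind to the signs of the coefficients, while the $L^p$ norm of its inverse transform is not.

The closest work since \cite{H} is phrased in terms of the windowed Fourier transform (see Section 4). The ranges of exponents in Theorems \ref{nec} and \ref{suf} agree with known inclusions between $L^p$ and Wiener amalgam spaces \cite{CKS,GWYZ,Lu}. For $q>1$ our proof of these two theorems is the argument of Lieb \cite{Li}, who treated $q=r\ge1$; mixed-norm versions of his argument appear in \cite{DLP}. That argument does not reach $q<1$. The new ingredient is Theorem \ref{mono}, whose unmixed case is the strong hypercontractivity of Janson \cite{J} and Carlen \cite{C}, and whose proof borrows Janson's use of the subharmonicity of $|F|^\varepsilon$.

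It is also known that $L^p(\R,dt)$, $p\ne2$, is not a modulation space \cite{FGW}. This concerns translation-invariant lattice norms, whereas Theorem \ref{none} assumes neither a norm nor any invariance, and allows derivatives. Descriptions of $L^p$ that use the phases of Gabor coefficients as well as their sizes do exist \cite{GL,GH}, and the norm (\ref{seqnorm}) below comes from that theory.

\section{Statement of results}

\subsection{Sharp mixed-norm bounds}

For $\alpha,\beta\ge0$ define, with $0^0=1$,
\begin{equation}\label{K}
K(\alpha,\beta)=\sup_{0<\theta<1}(p\theta)^{\alpha/2}\bigl(p'(1-\theta)\bigr)^{\beta/2}
=\left(\frac{(p\alpha)^\alpha(p'\beta)^\beta}{(\alpha+\beta)^{\alpha+\beta}}\right)^{1/2}.
\end{equation}
Then $K(s\alpha,s\beta)=K(\alpha,\beta)^s$ for $s\ge0$. Also $K\ge1$, with equality exactly when $p\alpha=p'\beta$.

\begin{theorem}\label{nec}
Let $0<q,r\le\infty$. We have $\|Sf\|_{q,r}<\infty$ for all $f\in L^p(\R^d,\rho)$ if and only if $q\ge\max(2,p')$ and $r\ge p$. In that case
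\[
\|Sf\|_{q,r}\le K\Bigl(\frac1p-\frac1r,\ \frac1{p'}-\frac1q\Bigr)^d\,\|f\|_p,
\]
and the constant is best possible.
\end{theorem}

\begin{theorem}\label{suf}
Let $0<q,r\le\infty$. Every entire $F$ with $\|F\|_{q,r}<\infty$ lies in $\Rp$ if and only if $q\le\min(2,p')$ and $r\le p$. In that case
\[
\|S^{-1}F\|_p\le K\Bigl(\frac1r-\frac1p,\ \frac1q-\frac1{p'}\Bigr)^d\,\|F\|_{q,r},
\]
and the constant is best possible.
\end{theorem}

The same constant governs the passage between two mixed norms.

\begin{theorem}\label{mono}
Let $0<q_1\le q_2\le\infty$ and $0<r_1\le r_2\le\infty$, with $q_1,r_1$ finite. Then for every entire $F$,
\[
\|F\|_{q_2,r_2}\le K\Bigl(\frac1{r_1}-\frac1{r_2},\ \frac1{q_1}-\frac1{q_2}\Bigr)^d\,\|F\|_{q_1,r_1},
\]
and the constant is best possible.
\end{theorem}

\subsection{Optimal size conditions}

By a \textbf{size condition} we mean a class $\X$ of Borel functions $U:\C^d\to[0,\infty]$ such that $U\in\X$ whenever $U\le\max(U_1,U_2)$ with $U_1,U_2\in\X$. An entire function $F$ \emph{satisfies} the condition if $|F|w\in\X$. The condition is \emph{necessary} if every member of $\Rp$ satisfies it, and \emph{sufficient} if every entire function satisfying it lies in $\Rp$.

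The definition covers $\int\Phi(z,|F(z)|)\,d\nu(z)<\infty$ for any measure $\nu$ and any Borel $\Phi\ge0$ that is nondecreasing in its second variable. It also covers pointwise $O$ and $o$ estimates, weighted mixed and Lorentz norms, and any conjunction of these.

\begin{theorem}\label{none}
Let $p\ne2$ and let $m\ge0$ be an integer. There are $F_1,\dots,F_N\in\Rp$ and an entire function $G\notin\Rp$ with the following property. For each $z_0\in\C^d$ there are numbers $b_j$ with $\sum|b_j|\le1$ such that
\[
G(z)=\sum_{j=1}^Nb_jF_j(z)+O(|z-z_0|^{m+1})\qquad(z\to z_0).
\]
In particular $|G|\le\max_j|F_j|$, and no size condition is both necessary and sufficient.
\end{theorem}

The last conclusion therefore persists if $|F(z)|$ is replaced by any $z$-dependent seminorm of the derivatives of $F$ at $z$ of order at most $m$.

We now describe the best conditions on the two sides. Call $\X$ \emph{regular} if $U\in\X$ implies $C\,U*e^{-|\cdot|}\in\X$ for all $C>0$. This holds for every translation-invariant lattice norm that obeys Minkowski's integral inequality. Call $\X$ \emph{normed} if it has the form $\{U:\sup_{\nu\in\mathcal M}\int U\,d\nu<\infty\}$ for a family $\mathcal M$ of positive Borel measures.

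Let $\Lambda=\Z^d+i\Z^d$, let $Q_\lambda$ be the half-open unit cube centered at $\lambda\in\Lambda$, and let $M(F)$ be the sequence
\[
M(F)_\lambda=\sup_{Q_\lambda}|F|w .
\]
For a finitely supported sequence $c$ on $\Lambda$ put
\begin{equation}\label{seqnorm}
[c]_p=\Bigl(\sum_{k\in\Z^d}\|P_k\|_{L^p(\T^d)}^p\Bigr)^{1/p},\qquad P_k(t)=\sum_{n\in\Z^d}c_{k+in}e^{-in\cdot t},
\end{equation}
where $\T^d=(\R/2\pi\Z)^d$ has total mass one. For a sequence $b\ge0$ on $\Lambda$ put
\begin{align*}
A_p(b)&=\sup\{[c]_p:\ |c|\le b\},\\
B_p(b)&=\sup\Bigl\{\sum_\lambda b_\lambda c_\lambda:\ c\ge0,\ A_{p'}(c)\le1\Bigr\},
\end{align*}
both suprema being over finitely supported $c$.

\begin{theorem}\label{best}
Let $1<p<\infty$.
\begin{enumerate}
\item The condition $A_p(M(F))<\infty$ is a regular sufficient size condition. For entire $F$, it is implied by every regular sufficient size condition.
\item The condition $B_p(M(F))<\infty$ is a normed necessary size condition. It implies every normed necessary size condition.
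\end{enumerate}
\end{theorem}

For each $p$, at least one of these two conditions is a plain integrability condition.

\begin{theorem}\label{explicit}
Let $F$ be entire.
\begin{enumerate}
\item If $p\le2$, then $A_p(M(F))<\infty$ if and only if $\|F\|_{2,p}<\infty$.
\item If $p\ge2$, then $B_p(M(F))<\infty$ if and only if $\|F\|_{2,p}<\infty$. This holds if and only if there are $f_1,\dots,f_N\in L^p(\R^d,\rho)$ with
\[
|F|\le\max(|Sf_1|,\dots,|Sf_N|).
\]
Thus $\|F\|_{2,p}<\infty$ is the strongest of all necessary size conditions, normed or not.
\end{enumerate}
\end{theorem}

\textit{Remarks}. 1) Some hypothesis like regularity is needed in Theorem \ref{best}. For each fixed $F_0\in\Rp$ the condition $|F|\le|F_0|$ is sufficient, by Liouville's theorem. A weakest sufficient size condition would therefore be necessary as well, contrary to Theorem \ref{none}.

2) In the cases not covered by Theorem \ref{explicit}, we do not in general have an integral formula for the optimal condition. The difficulty is arithmetic. For $p>2$, a set $E\subset\Z^d$ is a $\Lambda(p)$ set exactly when $A_p(b)\le C\|b\|_{\ell^2}$ for all $b$ supported on $iE$. If $p$ is an even integer, expanding $|P_k|^p$ shows that $A_p(b)=[b]_p$ for finitely supported $b\ge0$, so the optimal sufficient condition is explicit in this case too.

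\subsection{Dimension-independent bounds}

Write $\|F\|_{(q)}=\|F\|_{q,(p-1)q}$. For finite $q$ this is
\[
\|F\|_{(q)}=\left(\int_{\R^d}\left(\int_{\R^d}\Bigl|F\Bigl(\frac{x+iy}{\sqrt q}\Bigr)\Bigr|^q\rho(y)\,dy\right)^{p-1}\rho(x)\,dx\right)^{\frac1{(p-1)q}}.
\]
In this subsection we allow $d=\infty$. Then $\rho$ is the product Gaussian measure on $\R^{\mathbb N}$, and (\ref{def}) defines $Sf$ on $\bigcup_n\C^n$. A function on this union is called entire if its restriction to each $\C^n$ is entire, and $\|F\|_{(q)}$ is the supremum of the norms of these restrictions.

\begin{theorem}\label{free}
Let $1\le d\le\infty$. For entire $F$, the quantity $\|F\|_{(q)}$ is nonincreasing in $q\in(0,\infty]$. If it is finite for $q=\min(2,p')$, then $F\in\Rp$. For all $f\in L^p(\R^d,\rho)$,
\[
\|Sf\|_{(\max(2,p'))}\le\|f\|_p\le\|Sf\|_{(\min(2,p'))}.
\]
Off the line $r=(p-1)q$, the best constants in Theorems \ref{nec} and \ref{suf} grow exponentially with $d$.
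\end{theorem}

At $p=2$ this is the Segal-Bargmann isometry. To compare it with \cite[Thms.~8 and 9]{H}, take $q=2/(p-1)$, so that the outer exponent is $2$. H\"older's inequality in $y$ gives
\begin{align*}
\|Sf(\sqrt{p-1}\,\cdot)\|_{L^2(\mu)}&\le\|Sf\|_{(2/(p-1))}\le\|Sf\|_{(p')}\le\|f\|_p&&(p\le2),\\
\|Sf(\sqrt{p-1}\,\cdot)\|_{L^2(\mu)}&\ge\|Sf\|_{(2/(p-1))}\ge\|Sf\|_{(p')}\ge\|f\|_p&&(p\ge2).
\end{align*}
Hall's bounds are the inequalities between the extreme terms. The middle terms carry the correct rate $e^{y^2/2}$. For $p>3$ the second chain passes through an exponent $q<1$.

\section{Proofs}

The letters $C$ and $\delta$ denote positive constants that may change from line to line. We write $\|\cdot\|_{L^s}$ for norms with respect to Lebesgue measure.

\subsection{Sharp mixed-norm bounds}

Formula (\ref{def}) makes sense whenever $e^{x\cdot t}f(t)\rho(t)$ is integrable for all $x\in\R^d$. Given such an $f$, put
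\[
g(t)=f(t)e^{-t^2/2p},\qquad\phi_x(t)=e^{-(t-p'x)^2/2p'},
\]
so that $\|f\|_p=(2\pi)^{-d/2p}\|g\|_{L^p}$. Let $\hat u(y)=(2\pi)^{-d/2}\int e^{it\cdot y}u(t)\,dt$. Completing the square gives
\begin{equation}\label{key}
e^{ix\cdot y}\,Sf(x+iy)\,w(x+iy)=\widehat{g\phi_x}(y).
\end{equation}
We need three families of examples.

\emph{Coherent states.} For $\zeta=\xi+i\eta$, let $e_\zeta$ be the function $f$ for which $g(t)=e^{-i\eta\cdot t}e^{-(t-p'\xi)^2/2p}$, and let $E_\zeta=Se_\zeta$. Since $e_0=1$ and $E_0=1$, a change of variable in (\ref{key}) gives
\begin{equation}\label{coh}
|E_\zeta(z)|\,w(z)=w(z-\zeta).
\end{equation}
In particular $E_\zeta$ has no zeros. If $F$ is entire and $s>0$, then $|F/E_\zeta|^s$ is subharmonic, and so
\begin{equation}\label{submean}
(|F|w)^s(\zeta)\le C\int_{|z-\zeta|\le1}(|F|w)^s(z)\,dz .
\end{equation}
By (\ref{submean}) and Fatou's lemma, the entire functions with $\|F\|_{q,r}<\infty$ form a complete quasi-normed space on which point evaluations are continuous.

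\emph{Real Gaussians.} For $0<\theta<1$ let $f_\theta$ correspond to $g(t)=e^{-at^2/2}$, where $a=\theta/(p'(1-\theta))$. Note that $a$ runs over $(0,\infty)$. A Gaussian integral gives $Sf_\theta=(p'(1-\theta))^{d/2}F_\theta$, where
\[
F_\theta(z)=e^{(p'(1-\theta)-1)z^2/2},\qquad|F_\theta|w=e^{-p'\theta x^2/2}\,e^{-p'(1-\theta)y^2/2}.
\]
Since $\|f_\theta\|_p=(pa)^{-d/2p}$, we obtain
\begin{align}
\|F_\theta\|_{q,r}&=(p\theta)^{-d/2r}\bigl(p'(1-\theta)\bigr)^{-d/2q},\label{gauss1}\\
\frac{\|Sf_\theta\|_{q,r}}{\|f_\theta\|_p}&=(p\theta)^{\frac d2(\frac1p-\frac1r)}\bigl(p'(1-\theta)\bigr)^{\frac d2(\frac1{p'}-\frac1q)}.\label{gauss2}
\end{align}

\emph{Imaginary Gaussians.} If $f(t)=e^{i\kappa t^2/2}$ with $\kappa$ real, then $\|f\|_p=1$ and
\[
|Sf(x+iy)|e^{-y^2/2}=(1+\kappa^2)^{-d/4}e^{-(y+\kappa x)^2/2(1+\kappa^2)}.
\]
Hence
\begin{equation}\label{chirp}
\|Sf\|_{q,r}=(1+\kappa^2)^{\frac d2(\frac1q-\frac12)}.
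\end{equation}

We use three classical sharp inequalities, in the following forms.

\smallskip
(HY) \emph{Hausdorff--Young} \cite{Be}. For $1<q\le\infty$ let $h_q$ be the common value of $\|\hat u\|_{L^q}/\|u\|_{L^{q'}}$ on the Gaussians $u=e^{-a(t-t_0)^2}$, $a>0$. If $q\ge2$, then $\|\hat u\|_{L^q}\le h_q\|u\|_{L^{q'}}$. Applying this to the inverse transform gives $\|\hat u\|_{L^q}\ge h_q\|u\|_{L^{q'}}$ for $1<q\le2$ and $u\in L^2$.

\smallskip
(Y) \emph{Young and its converse} \cite{Be,BL}. Fix $v=e^{-bt^2}$ with $b>0$, and consider $\|u*v\|_{L^R}/\|u\|_{L^P}$ for $u\ge0$ and finite $P$. If $1\le P\le R\le\infty$, its supremum equals its supremum over the Gaussians $u=e^{-at^2}$. If $0<R\le P\le1$, the same holds for the infimum. (The cases $P=R$ and $P=1$ are Minkowski's inequality and its converse, with $a\to0$ and $a\to\infty$ respectively. The case $R=\infty$ is H\"older's inequality.)

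\smallskip
(N) \emph{Hypercontractivity} \cite{N}. If $0<s_2<s_1$, $P>1$ and $(R-1)s_2=(P-1)s_1$, then convolution with $\rho_{s_1-s_2}$ is a contraction from $L^P(\rho_{s_1})$ to $L^R(\rho_{s_2})$.

\smallskip
Finally, the mixed norm of a fixed function is lower semicontinuous in the exponents $(q,r)\in(0,\infty]^2$. Indeed, if $0\le v\le\liminf v_n$ and $s_n\to s$, then $\|v\|_{L^s}\le\liminf\|v_n\|_{L^{s_n}}$, for any measure. This follows from Fatou's lemma, combined with Chebyshev's inequality when $s=\infty$. We apply it once in each variable.

\medskip
\textit{Proof of Theorem \ref{mono}}. Put $\alpha=1/r_1-1/r_2$ and $\beta=1/q_1-1/q_2$. By (\ref{gauss1}) and (\ref{K}), the constant cannot be smaller than $K(\alpha,\beta)^d$. By lower semicontinuity, it is enough to prove the inequality when $\alpha,\beta>0$ and $q_2,r_2<\infty$.

Let $\theta=\alpha/(\alpha+\beta)$, which attains the supremum in (\ref{K}), and let $H=F/F_\theta$. For $j=1,2$ we have
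\[
\|F\|_{q_j,r_j}=\|F_\theta\|_{q_j,r_j}\,\|H\|_{L^{r_j}_x(\rho_{s_j})L^{q_j}_y(\rho_{t_j})},
\]
where
\[
s_j=\frac1{p'\theta r_j},\qquad t_j=\frac1{p'(1-\theta)q_j}.
\]
So we must show that the norm of $H$ with $j=2$ is at most its norm with $j=1$. The point of our choice of $\theta$ is that the two variances drop by the same amount:
\[
s_1-s_2=t_1-t_2=\frac{\alpha+\beta}{p'}=:\tau .
\]

Let $0<\varepsilon<\min(q_1,r_1)$ and $u=|H|^\varepsilon$. Let $W_x$ and $W_y$ denote convolution with $\rho_\tau$ in $x$ and in $y$. The function $u$ is subharmonic on $\R^{2d}$ and $\rho_\tau(x)\rho_\tau(y)$ is a radial probability density, so $u\le W_xW_yu$. Set
\[
Q=1+\Bigl(\frac{q_1}\varepsilon-1\Bigr)\frac{q_2}{q_1},\qquad R=1+\Bigl(\frac{r_1}\varepsilon-1\Bigr)\frac{r_2}{r_1},
\]
and let $v(x)=\|u(x,\cdot)\|_{L^{q_1/\varepsilon}(\rho_{t_1})}$. Minkowski's inequality and (N) in the variable $y$ give
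\[
\|u(x,\cdot)\|_{L^Q(\rho_{t_2})}\le\int\rho_\tau(x-x')\,\|W_yu(x',\cdot)\|_{L^Q(\rho_{t_2})}\,dx'\le(\rho_\tau*v)(x).
\]
By (N) in the variable $x$, the right side has $L^R(\rho_{s_2})$ norm at most $\|v\|_{L^{r_1/\varepsilon}(\rho_{s_1})}$. Raising to the power $1/\varepsilon$, we get
\[
\|H\|_{L^{\varepsilon R}_x(\rho_{s_2})L^{\varepsilon Q}_y(\rho_{t_2})}\le\|H\|_{L^{r_1}_x(\rho_{s_1})L^{q_1}_y(\rho_{t_1})}.
\]
As $\varepsilon\to0$ we have $\varepsilon R\to r_2$ and $\varepsilon Q\to q_2$, and lower semicontinuity finishes the proof. $\square$

\begin{lemma}\label{rep}
If $F$ is entire and $\|F\|_{2,\infty}<\infty$, then $F=Sf$ for a function $f$ such that $g\phi_x\in L^1\cap L^2$ for every $x$.
\end{lemma}

\textit{Proof}. The function $H(z)=e^{z^2/2}F(z)$ has modulus $e^{p'x^2/2}|F|w$. So $\int|H(x+iy)|^2dy$ is locally bounded in $x$; by Fatou's lemma there are no exceptional $x$. The Paley--Wiener theorem for tubes \cite[Thm.~III.2.3]{SW} says that a holomorphic function with this property has the form $H(z)=\int e^{z\cdot t}h(t)\,dt$, where $e^{x\cdot t}h(t)\in L^2$ for every $x$. By the Cauchy--Schwarz inequality these functions are also in $L^1$. Take $f=h/\rho$, and note that $g\phi_x$ is a constant multiple of $e^{x\cdot t}h(t)$. $\square$

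\medskip
\textit{Proof of Theorem \ref{nec}}. If $\|Sf\|_{q,r}$ is always finite, the closed graph theorem gives $\|Sf\|_{q,r}\le C\|f\|_p$. Letting $\theta\to0$ and $\theta\to1$ in (\ref{gauss2}) and $\kappa\to\infty$ in (\ref{chirp}), we find $r\ge p$, $q\ge p'$ and $q\ge2$.

Conversely, assume these conditions. We have $\|g\phi_x\|_{L^{q'}}^{q'}=(|g|^{q'}*\phi_0^{q'})(p'x)$. So (\ref{key}) and (HY) give
\begin{equation}\label{lieb}
\frac{\|Sf\|_{q,r}}{\|f\|_p}\le C_0\left(\frac{\|u*\phi_0^{q'}\|_{L^{r/q'}}}{\|u\|_{L^{p/q'}}}\right)^{1/q'},\qquad u=|g|^{q'},
\end{equation}
where $C_0$ does not depend on $f$. Equality holds for every $f_\theta$, because each $g\phi_x$ is then a translated Gaussian. Since $1\le p/q'\le r/q'$, (Y) shows that the supremum of the right side is its supremum over the $f_\theta$. The best constant is therefore the supremum of (\ref{gauss2}), which is the stated one. $\square$

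\medskip
\textit{Proof of Theorem \ref{suf}}. If the condition is sufficient, the closed graph theorem gives $\|S^{-1}F\|_p\le C\|F\|_{q,r}$. Then (\ref{gauss2}) and (\ref{chirp}) are bounded away from zero, which forces $r\le p$, $q\le p'$ and $q\le2$. By (\ref{gauss2}), $C$ is at least the stated constant.

Conversely, assume these conditions and let $\|F\|_{q,r}<\infty$. Put $\alpha=1/r-1/p$ and $\beta=1/q-1/p'$. Theorem \ref{mono} gives $\|F\|_{2,\infty}<\infty$, so $F=Sf$ as in Lemma \ref{rep}.

Suppose first that $q>1$. By (\ref{key}) and (HY), $u*\phi_0^{q'}\in L^{r/q'}$. Now $r/q'\le p/q'\le1$, so (Y), applied to truncations of $u$, shows that $u\in L^{p/q'}$. Thus $f\in L^p(\R^d,\rho)$. Moreover (\ref{lieb}) holds with the inequality reversed, again with equality for the $f_\theta$. By (Y), $\|Sf\|_{q,r}/\|f\|_p$ is at least the infimum of (\ref{gauss2}), which is $K(\alpha,\beta)^{-d}$.

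Now suppose $q\le1$. Let $q_2=\min(2,p')$, and define $s\in[0,1)$ and $r_2\in[r,p]$ by
\[
\frac1{q_2}=\frac1{p'}+s\beta,\qquad\frac1{r_2}=\frac1p+s\alpha .
\]
Theorem \ref{mono} and the homogeneity of $K$ give $\|F\|_{q_2,r_2}\le K(\alpha,\beta)^{(1-s)d}\|F\|_{q,r}$. The case already proved gives $\|f\|_p\le K(\alpha,\beta)^{sd}\|F\|_{q_2,r_2}$. Together these give the claim. $\square$

\subsection{Optimal size conditions}

Put $R_0=\sqrt d+1$. For entire $F$, (\ref{submean}) gives
\begin{equation}\label{Mmean}
M(F)_\lambda\le C\int_{|\zeta|\le R_0}(|F|w)(\lambda+\zeta)\,d\zeta .
\end{equation}
For a bounded sequence $c$ on $\Lambda$ let $Tc=\sum_\lambda c_\lambda E_\lambda$. By (\ref{coh}), this series converges absolutely and locally uniformly. We begin with three lemmas about such series. The first is a variant of the estimates in \cite{GH}.

\begin{lemma}\label{synth}
For finitely supported $c$,
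\[
\delta\Bigl\|\sum_\lambda c_\lambda e_\lambda\Bigr\|_p\le[c]_p\le C\max_{\sigma_k=\pm1}\Bigl\|\sum_{k,n}\sigma_kc_{k+in}e_{k+in}\Bigr\|_p .
\]
\end{lemma}

\textit{Proof}. The function $g$ attached to $\sum c_\lambda e_\lambda$ is $\sum_k\psi_kP_k$, where $\psi_k(t)=e^{-(t-p'k)^2/2p}$. Since $\sum_k\psi_k$ is bounded, H\"older's inequality gives $|g|^p\le C\sum_k\psi_k|P_k|^p$. Integrating and using the periodicity of $P_k$ gives the first inequality.

At each point, the average over signs of $|\sum_k\sigma_k\psi_kP_k|^p$ is at least $\max_k|\psi_kP_k|^p$. The cubes $p'k+[0,2\pi]^d$ have bounded overlap, and $\psi_k\ge\delta$ on the $k$th cube. Integrating gives the second inequality. $\square$

\begin{lemma}\label{graph}
Let $b\ge0$ be bounded. If $Tc\in\Rp$ whenever $|c|\le b$, then $A_p(b)<\infty$.
\end{lemma}

\textit{Proof}. The linear map $\epsilon\mapsto S^{-1}T(\epsilon b)$ from $\ell^\infty(\Lambda)$ to $L^p(\R^d,\rho)$ has closed graph, because $\epsilon\mapsto T(\epsilon b)(z)$ and $f\mapsto Sf(z)$ are continuous for each $z$. So $\|\sum c_\lambda e_\lambda\|_p\le C$ for all finitely supported $c$ with $|c|\le b$. Now use Lemma \ref{synth}. $\square$

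\begin{lemma}\label{dom}
Given $\kappa>0$, there are a positive integer $L$ and $\delta>0$ with the following property. Let $a\ge0$ be bounded, with $a_{\lambda'}\le e^{\kappa|\lambda-\lambda'|}a_\lambda$ for all $\lambda,\lambda'\in\Lambda$. Let $\Gamma$ be a coset of $L\Lambda$ in $\Lambda$, and let $H_\Gamma=\sum_{\lambda\in\Gamma}\pm a_\lambda E_\lambda$ with any choice of signs. Then
\[
|H_\Gamma(z)|\,w(z)\ge\delta a_\lambda\qquad\text{for }\lambda\in\Gamma,\ |z-\lambda|\le R_0 .
\]
\end{lemma}

\textit{Proof}. Write $z=\lambda+\zeta$. By (\ref{coh}), the left side is at least
\[
a_\lambda\Bigl(w(\zeta)-\sum_{\gamma\in L\Lambda\setminus\{0\}}e^{\kappa|\gamma|}w(\zeta-\gamma)\Bigr).
\]
As $L\to\infty$, the sum tends to zero uniformly for $|\zeta|\le R_0$. $\square$

\medskip
\textit{Proof of Theorem \ref{none}}. We first construct $F\in\Rp$ and $G\notin\Rp$ that are locally proportional up to a very small error. We then absorb the error into finitely many further members of $\Rp$.

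\emph{Step 1.} For $j\ge1$ let $\Sigma_j\subset\Lambda$ consist of the points
\[
\bigl(i\,4^j(4^j+n),0,\dots,0\bigr),\qquad0\le n<4^j,
\]
and let $\Sigma=\bigcup_j\Sigma_j$. If $\sigma$ is a sequence of signs on $\Sigma_j$, then $[\sigma]_p$ is the $L^p(\T)$ norm of $\sum_{n<4^j}\sigma_ne^{int}$. For constant signs this is comparable to $4^{j/p'}$. By Khintchine's inequality, its $p$th power mean over all signs is comparable to $4^{j/2}$. Let $\sigma^j$ be a choice of signs with the smallest norm. Then $[\sigma^j]_p\ge1$ and
\[
A_p(\mathbf 1_{\Sigma_j})\ge\delta\,4^{j|1/2-1/p|}\,[\sigma^j]_p .
\]
Put $c=\sum_jj^{-2}\sigma^j/[\sigma^j]_p$ and $F=Tc$. By Lemma \ref{synth}, $F\in\Rp$. Since $p\ne2$, we have $A_p(|c|)=\infty$. So Lemma \ref{graph} provides a sequence $\epsilon$ with $|\epsilon|\le1$ such that $G=T(\epsilon c)\notin\Rp$.

\emph{Step 2.} Fix $z_0$, and let $\lambda$ be a point of $\Sigma$ nearest to $z_0$. Let $\gamma\in\Sigma_j$ be any other point of $\Sigma$, and put $D=|z_0-\gamma|$. Since $|\gamma-\lambda|\ge4^j$, we have $D\ge4^j/2\ge2$. Hence $|\gamma|\le2\cdot16^j\le8D^2$ and $|z_0|\le9D^2$. If $|z-z_0|\le1$, then $|z-\gamma|\ge D/2$, and therefore $w(z-\gamma)\le e^{-\delta(|z_0|+|\gamma|)}$. The term $E_\lambda$ cancels in $G-\epsilon_\lambda F$. Summing over $\gamma$, we get
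\begin{equation}\label{error}
|G-\epsilon_\lambda F|\,w\le Ce^{-\delta|z_0|}\qquad\text{on }|z-z_0|\le1,
\end{equation}
with constants independent of $z_0$.

\emph{Step 3.} Apply Lemma \ref{dom} with $\kappa=m+2d+1$, with $a_\gamma=(1+|\gamma|)^{-\kappa}$, and with all signs positive. This gives finitely many functions $H_\Gamma$. By (\ref{coh}), they satisfy $|H_\Gamma|w\le C(1+|z|)^{-\kappa}$. So for each multi-index $\nu$ with $|\nu|\le m$ we have $\|z^\nu H_\Gamma\|_{1,1}<\infty$, and $z^\nu H_\Gamma\in\Rp$ by Theorem \ref{suf}.

Let $\Gamma$ be the coset containing the center of the cube in which $z_0$ lies. Then $|H_\Gamma|w\ge\delta(1+|z_0|)^{-\kappa}$ on the ball $|z-z_0|\le1$. By (\ref{error}), the quotient $(G-\epsilon_\lambda F)/H_\Gamma$ is holomorphic on this ball and bounded by $C(1+|z_0|)^{-m}$. Write its Taylor polynomial of degree $m$ at $z_0$ as $\sum_{|\nu|\le m}b_\nu z^\nu$. By Cauchy's estimates, the $b_\nu$ are bounded independently of $z_0$. Thus
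\[
G=\epsilon_\lambda F+\sum_{|\nu|\le m}b_\nu z^\nu H_\Gamma+O(|z-z_0|^{m+1}),\qquad|\epsilon_\lambda|+\sum_\nu|b_\nu|\le C_1 ,
\]
with $C_1$ independent of $z_0$. Take for $F_1,\dots,F_N$ the function $C_1F$ and all the functions $C_1z^\nu H_\Gamma$. Every necessary size condition is satisfied by the $F_j$, hence by $G$, and so is not sufficient. $\square$

\medskip
\textit{Proof of Theorem \ref{best}}. (1) The functional $A_p$ is monotone, homogeneous, countably subadditive, and invariant under translations of $\Lambda$. Also
\[
\sup_{Q_\lambda}\,(U*e^{-|\cdot|})\le C\sum_\gamma e^{-|\gamma|}\sup_{Q_{\lambda-\gamma}}U .
\]
So the condition is a regular size condition.

To prove sufficiency, let $M=M(F)$. Let $m_k$ be the supremum of $\|P_k\|_{L^p(\T^d)}$ over finitely supported $c$ with $|c|\le M$, so that $\sum_km_k^p=A_p(M)^p<\infty$. Khintchine's inequality gives $\sum_nM_{k+in}^2\le Cm_k^2$. Hence $\|F\|_{2,\infty}<\infty$, and $F=Sf$ as in Lemma \ref{rep}.

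Let $I=[-\frac12,\frac12)^d$ and $V_k=\widehat{g\phi_k}$. Then $g\phi_k$ is the $L^2$ limit, as $J\to\infty$, of
\[
(2\pi)^{-d/2}\int_Ie^{-i\eta\cdot t}\sum_{|n|\le J}V_k(n+\eta)e^{-in\cdot t}\,d\eta .
\]
By (\ref{key}), $|V_k(n+\eta)|\le M_{k+in}$ for $\eta\in I$. So Minkowski's inequality and Fatou's lemma bound the $L^p$ norm of $g\phi_k$ on the cube $p'(k+I)$ by $Cm_k$. On this cube $\phi_k\ge\delta$. Summing over $k$ gives $g\in L^p$, so $F\in\Rp$.

Now let $F$ satisfy a regular sufficient size condition $\X$. Then $F\in\Rp$, so $M(F)$ is bounded by Theorem \ref{nec}. If $|c|\le M(F)$, then (\ref{coh}) and (\ref{Mmean}) give
\[
|Tc(z)|\,w(z)\le\sum_\lambda M(F)_\lambda\,w(z-\lambda)\le C\bigl((|F|w)*e^{-|\cdot|}\bigr)(z).
\]
Thus $Tc$ satisfies $\X$, and so lies in $\Rp$. Lemma \ref{graph} gives $A_p(M(F))<\infty$.

(2) The condition is normed: use the measures $\sum c_\lambda\delta_{z_\lambda}$, where $z_\lambda\in Q_\lambda$ and $c\ge0$ is finitely supported with $A_{p'}(c)\le1$.

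To prove necessity, fix such a $c$, a function $f\in L^p(\R^d,\rho)$, and a point $\zeta=\xi+i\eta$. By (\ref{key}),
\[
\sum_\lambda c_\lambda\,(|Sf|w)(\lambda+\zeta)=(2\pi)^{-d/2}\int g(t)e^{i\eta\cdot t}\sum_k\phi_{k+\xi}(t)P_k(-t)\,dt,
\]
where the $P_k$ are formed as in (\ref{seqnorm}) from a suitable sequence of modulus $c$. Thus $\sum_k\|P_k\|_{L^{p'}(\T^d)}^{p'}\le1$. As in the first part of the proof of Lemma \ref{synth}, the sum over $k$ has $L^{p'}$ norm at most $C$. So the whole expression is at most $C\|f\|_p$. Integrating over $|\zeta|\le R_0$ and using (\ref{Mmean}), we get $B_p(M(Sf))\le C\|f\|_p$.

Now let $\mathcal M$ define a normed necessary condition. The seminorm $f\mapsto\sup_{\nu\in\mathcal M}\int|Sf|w\,d\nu$ is finite on $L^p(\R^d,\rho)$, and it is lower semicontinuous by Fatou's lemma. By Baire's theorem it is bounded. So Lemma \ref{synth} gives
\begin{equation}\label{nu}
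\int|Tc|\,w\,d\nu\le C[c]_p
\end{equation}
for all $\nu\in\mathcal M$ and all finitely supported $c$. In particular $b_\lambda=\nu(Q_\lambda)$ is finite.

Replace $c_{k+in}$ by $e^{i(k\cdot s+n\cdot s')}c_{k+in}$, which does not change $[c]_p$, and average (\ref{nu}) over $(s,s')\in\T^{2d}$. The mean modulus of a trigonometric polynomial is at least the modulus of any of its coefficients. So on $Q_\lambda$ the averaged integrand is at least $|c_\lambda|w(z-\lambda)\ge\delta|c_\lambda|$. This gives
\[
\sum_\lambda|c_\lambda|b_\lambda\le C[c]_p .
\]
By Parseval's formula and the duality between $\ell^p(L^p(\T^d))$ and $\ell^{p'}(L^{p'}(\T^d))$, it follows that $A_{p'}(b)\le C$. Hence, uniformly in $\nu\in\mathcal M$,
\[
\int|F|w\,d\nu\le\sum_\lambda M(F)_\lambda b_\lambda\le C\,B_p(M(F)).\qquad\square
\]

\medskip
\textit{Proof of Theorem \ref{explicit}}. For $b\ge0$ write $|b|_{2,p}=\bigl(\sum_k(\sum_nb_{k+in}^2)^{p/2}\bigr)^{1/p}$. If $p\le2$, the inequalities of Khintchine and H\"older give $\delta|b|_{2,p}\le A_p(b)\le|b|_{2,p}$. By duality, $B_p(b)$ is comparable to $|b|_{2,p}$ for $p\ge2$. By (\ref{Mmean}),
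\[
|F|w\le\sum_\lambda M(F)_\lambda\mathbf 1_{Q_\lambda}\le C\,(|F|w)*\mathbf 1_{\{|\zeta|\le2R_0\}}.
\]
So, by Minkowski's inequality, $|M(F)|_{2,p}$ is comparable to $\|F\|_{2,p}$. This proves (1) and the first equivalence in (2).

Let $p\ge2$. If $F$ is dominated by finitely many members of $\Rp$, then $\|F\|_{2,p}<\infty$ by Theorem \ref{nec}. Conversely, suppose $\|F\|_{2,p}<\infty$ and put
\[
a_\lambda=\sum_\gamma e^{-|\lambda-\gamma|}M(F)_\gamma .
\]
Then $a\ge M(F)$ and $|a|_{2,p}<\infty$, and $a$ satisfies the hypothesis of Lemma \ref{dom} with $\kappa=1$.

Fix a coset $\Gamma$ as in that lemma, and give the series $\sum_{\lambda\in\Gamma}\pm a_\lambda e_\lambda$ independent random signs. By Lemma \ref{synth} and Khintchine's inequality, for finite $J\subset\Gamma$,
\[
\mathbb E\,\Bigl\|\sum_{\lambda\in J}\pm a_\lambda e_\lambda\Bigr\|_p^p\le C\,|a\mathbf 1_J|_{2,p}^p .
\]
So the series converges in $p$th mean. Hence, for some choice of signs, a subsequence of its partial sums converges in $L^p(\R^d,\rho)$. For these signs $H_\Gamma\in\Rp$. By Lemma \ref{dom}, $|F|\le\delta^{-1}|H_\Gamma|$ on $Q_\lambda$ for every $\lambda\in\Gamma$. Therefore $|F|\le\max_\Gamma|\delta^{-1}H_\Gamma|$ on $\C^d$. $\square$

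\subsection{Dimension-independent bounds}

\textit{Proof of Theorem \ref{free}}. Recall that $K(\alpha,\beta)=1$ if $p\alpha=p'\beta$, and that $K(\alpha,\beta)>1$ otherwise. In Theorems \ref{nec} and \ref{suf} this equation reads $r=(p-1)q$. In Theorem \ref{mono} it holds when $r_j=(p-1)q_j$ for $j=1,2$. On the line $r=(p-1)q$, the differences $r-p$ and $q-p'$ have the same sign. So all the assertions for finite $d$ follow from those three theorems.

Let $d=\infty$. Monotonicity in $q$ passes to the supremum over $n$. If $f\in L^p$ and $f_n$ is its conditional expectation given the first $n$ coordinates, then (\ref{def}) shows that $Sf|_{\C^n}=Sf_n$. Since $\|f_n\|_p$ increases to $\|f\|_p$, both inequalities follow from the finite-dimensional case.

Finally, suppose $\|F\|_{(\min(2,p'))}<\infty$. Then $F|_{\C^n}=Sf_n$ for functions $f_n\in L^p(\R^n,\rho)$ with bounded norms. By the injectivity of $S$, the $f_n$ form a martingale. As $p>1$, it converges in $L^p$ to some $f$, and $Sf=F$. $\square$

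\section{The connection with time-frequency analysis}

Formula (\ref{key}), which is already in \cite{H}, says that $|Sf|w$ is the modulus of the windowed Fourier transform of $g$. The window is the Gaussian $\phi_0$, the position is $p'x$, and the frequency is $-y$. The map $f\mapsto g$ is a multiple of an isometry from $L^p(\R^d,\rho)$ onto $L^p(\R^d,dt)$. So our finite-dimensional theorems are also statements about Lebesgue $L^p$ spaces.

In that language, $\|Sf\|_{q,r}$ is the norm of $g$ in the Wiener amalgam space with local component $\mathcal FL^q$ and global component $L^r$. These are the spaces studied in \cite{CKS,GWYZ,Lu}. When $p=2$, the rotation $z\mapsto iz$ preserves $w$ and exchanges the two variables. Hence Theorem \ref{mono} also gives the exact norm of the inclusion $M^{q_1,r_1}\subset M^{q_2,r_2}$ of modulation spaces, when these are defined by a Gaussian window and normalized so that the window has norm one.

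Gaussian measure enters in an essential way only in Theorem \ref{free}. The line $r=(p-1)q$ is the set of exponents for which the constant function, $\theta=1/p$, is extremal in (\ref{gauss2}). The constant function is unchanged when variables are added, which is why these are the estimates that survive as $d\to\infty$.

\begin{thebibliography}{GWYZ}

\bibitem[Ba]{Ba} V. Bargmann, On a Hilbert space of analytic functions and an associated integral transform, Part I, \textit{Comm. Pure Appl. Math.} \textbf{14} (1961), 187--214.

\bibitem[Be]{Be} W. Beckner, Inequalities in Fourier analysis, \textit{Ann. of Math.} \textbf{102} (1975), 159--182.

\bibitem[BL]{BL} H. J. Brascamp and E. H. Lieb, Best constants in Young's inequality, its converse, and its generalization to more than three functions, \textit{Adv. Math.} \textbf{20} (1976), 151--173.

\bibitem[C]{C} E. A. Carlen, Some integral identities and inequalities for entire functions and their application to the coherent state transform, \textit{J. Funct. Anal.} \textbf{97} (1991), 231--249.

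\bibitem[CKS]{CKS} J. Cunanan, M. Kobayashi and M. Sugimoto, Inclusion relations between $L^p$-Sobolev and Wiener amalgam spaces, \textit{J. Funct. Anal.} \textbf{268} (2015), 239--254.

\bibitem[DLP]{DLP} N. C. Dias, F. Luef and J. N. Prata, Uncertainty principle via variational calculus on modulation spaces, arXiv:2206.12488.

\bibitem[FGW]{FGW} H. G. Feichtinger, K. Gr\"ochenig and D. Walnut, Wilson bases and modulation spaces, \textit{Math. Nachr.} \textbf{155} (1992), 7--17.

\bibitem[GL]{GL} L. Grafakos and C. Lennard, Characterization of $L^p(\R^n)$ using Gabor frames, \textit{J. Fourier Anal. Appl.} \textbf{7} (2001), 101--126.

\bibitem[GH]{GH} K. Gr\"ochenig and C. Heil, Gabor meets Littlewood--Paley: Gabor expansions in $L^p(\R^d)$, \textit{Studia Math.} \textbf{146} (2001), 15--33.

\bibitem[GWYZ]{GWYZ} W. Guo, H. Wu, Q. Yang and G. Zhao, Characterization of inclusion relations between Wiener amalgam and some classical spaces, arXiv:1609.05276.

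\bibitem[H]{H} B. C. Hall, Bounds on the Segal-Bargmann transform of $L^p$ functions, \textit{J. Fourier Anal. Appl.} \textbf{7} (2001), 553--569; arXiv:math-ph/0103001.

\bibitem[J]{J} S. Janson, On hypercontractivity for multipliers on orthogonal polynomials, \textit{Ark. Mat.} \textbf{21} (1983), 97--110.

\bibitem[Li]{Li} E. H. Lieb, Integral bounds for radar ambiguity functions and Wigner distributions, \textit{J. Math. Phys.} \textbf{31} (1990), 594--599.

\bibitem[Lu]{Lu} Y. Lu, Sharp embedding between Wiener amalgam and some classical spaces, arXiv:2211.05336.

\bibitem[N]{N} E. Nelson, The free Markoff field, \textit{J. Funct. Anal.} \textbf{12} (1973), 211--227.

\bibitem[SW]{SW} E. M. Stein and G. Weiss, \textit{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\end{thebibliography}

\end{document}
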